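\documentclass[10pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{problem}[definition]{Problem}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\title[Invertible encodings into curves over finite fields]{Invertible encodings into curves of small genus and split hyperelliptic curves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $\eps>0$ and let $C$ be a curve over a large finite field $\F_q$ of odd order. We construct injective maps from an interval of integers to $C(\F_q)$ which, after a zero-error precomputation, can be evaluated and inverted in deterministic polynomial time on every input. For hyperelliptic curves of any fixed genus with rational Weierstrass points, and for elliptic curves of order divisible by $4$, the image has at least $(1-\eps)q$ points, so the map is almost bijective. When $\gcd(q,6)=1$, we obtain at least $(1/2-\eps)q$ points on every elliptic curve, every curve of genus two and almost every plane quartic.
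\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a curve over a finite field $\F_q$ of odd order. Producing points of $C(\F_q)$ deterministically is an old problem of algorithmic number theory. Cryptography asks for more: one wants to turn a message into a point, and to read the message back from the point. The folklore method tries several $x$-coordinates until one of them lifts to $C$, but it is only proved to succeed for messages of less than half the length of $q$ (see \cite{FJT}). The problem studied in this paper is to encode a positive proportion of $q$ messages, ideally almost $q$, with a guarantee for every single message.

Deterministic maps that are not injective exist for all elliptic curves, by work of Ska{\l}ba \cite{Ska} and of Shallue and van de Woestijne \cite{SW}; see also Icart \cite{Ica}. In higher genus, Ulas \cite{Ula}, Kammerer, Lercier and Renault \cite{KLR}, and Fouque and Tibouchi \cite{FT} treated special families of hyperelliptic curves, each containing a proportion of all such curves that tends to $0$ with $1/q$. Couveignes and Lercier \cite{CL} reached a positive proportion of the curves of genus two when $q\equiv 2\bmod 3$.

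Invertible maps are harder to find. Those of Farashahi \cite{Far}, of Fouque, Joux and Tibouchi \cite{FJT}, and of Bernstein, Hamburg, Krasnova and Lange \cite{BHKL} cover about half of an elliptic curve, and they require a rational point of order $2$ or $3$. Injective encodings in genus two are the subject of the recent preprint \cite{EP}. The almost bijective maps that we know of, such as those in \cite{BF,FT,KLR}, concern special curves with $q+O(1)$ points. An obstruction to surjectivity for maps of Icart's type is given in \cite{Tib}.

Table \ref{tab} collects our results. The word \emph{encoding} is made precise in Definition \ref{def:enc}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|}
\hline
Curves & $q$ & Size & Reference\\
\hline
Hyperelliptic, all Weierstrass points rational & odd & $(1-\eps)q$ & Theorem \ref{thm:hyp}\\
\hline
Elliptic, of order divisible by $4$ & odd & $(1-\eps)q$ & Corollary \ref{cor:four}\\
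\hline
Simple triple covers, all branch points rational & prime to $6$ & $(1/2-\eps)q$ & Theorem \ref{thm:trig}\\
\hline
All elliptic curves, all curves of genus $2$ & prime to $6$ & $(1/2-\eps)q$ & Theorem \ref{thm:small}\\
\hline
A proportion $1-O(1/q)$ of plane quartics & prime to $6$ & $(1/2-\eps)q$ & Theorem \ref{thm:small}\\
\hline
\end{tabular}
\vspace{0.3cm}
\caption{Lower bounds for the size of an encoding into $C(\F_q)$. The genus and $\eps$ are fixed, and $q$ is large.}\label{tab}
\end{table}

The first two rows are optimal up to $\eps$, because $\#C(\F_q)=q+O(\sqrt q)$. The first covers a positive proportion of the hyperelliptic curves of each genus. The second covers all Edwards and Montgomery curves, for which it raises the density from $1/2$ to $1-\eps$. The fourth row needs no hypothesis on torsion, so it includes all elliptic curves of prime order. For some classes of curves that row may overlap with \cite{EP} and the work on which it builds. To the best of our knowledge, in genus at least three no deterministic encoding, injective or not, was known for a positive proportion of the hyperelliptic curves or of the plane quartics. Our results concern polynomial time only: the constants are far too large for practical use.

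The method is as follows. If $f$ has odd degree and splits over $\F_q$, we find a bounded number of affine maps $\varphi_s$ such that, for \emph{every} $t\in\F_q$, about half of the values $f(\varphi_s(t))$ are squares. Affine maps of the same shape were used by Im and Larsen \cite{IL}, who deduced from the Hales--Jewett theorem that at least one such value is a square. Since the affine group is solvable, $\F_q$ can be cut into small tiles that are almost invariant under the $\varphi_s$. The shape of a tile then gives a lower bound for the number of square values on it, and these bounds can be added up exactly by counting lattice points. This handles double covers of the line. Triple covers follow, because a cubic with non-square discriminant has exactly one root. In genus at most three, a monodromy computation provides a suitable triple cover.

The paper is organized as follows. Section \ref{sec:prelim} fixes the computational model and recalls the tools we need. Section \ref{sec:toolkit} gives a general criterion for a subset of $\F_q$ to admit a large encoding (Theorem \ref{thm:toolkit}). Section \ref{sec:split} verifies it for the square values of a split polynomial. Sections \ref{sec:hyp} and \ref{sec:trig} treat double and triple covers, and Section \ref{sec:small} treats curves of genus at most three.

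\section{Preliminary results}\label{sec:prelim}

Write $q=p^k$ with $p$ an odd prime. The field $\F_q$ is given by a basis over $\F_p$, so that its elements are vectors of $k$ digits in $\{0,\dots,p-1\}$, which we order lexicographically. We denote by $\chi$ the quadratic character, with $\chi(0)=0$. Curves are smooth, projective and geometrically irreducible, and are given by equations of bounded degree. Here \emph{bounded} means bounded in terms of the quantities declared fixed, and \emph{polynomial time} means time $(\log q)^{O(1)}$ with a bounded exponent.

\begin{definition}\label{def:enc}
Let $X$ be a subset of $\F_q$ or the set of rational points of a curve. An \emph{encoding of size $N$} into $X$ is an injection $\iota\colon\{0,\dots,N-1\}\to X$ with the following properties.
\begin{enumerate}
\item Given some auxiliary data, one can evaluate $\iota$, test membership in its image and evaluate $\iota^{-1}$, in deterministic polynomial time on every input.
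\item The auxiliary data and $N$ are computed once, by a randomized algorithm that runs in expected polynomial time and never returns a wrong answer. We call this the \emph{set-up}.
\end{enumerate}
\end{definition}

We always include a non-square of $\F_q$ in the auxiliary data. Square roots can then be extracted in deterministic polynomial time by the Tonelli--Shanks algorithm.

We shall use Weil's bound \cite[Theorem 5.41]{LN}: if $u\in\F_q[x]$ is squarefree of degree $d\ge1$, then $|\sum_{x}\chi(u(x))|\le(d-1)\sqrt q$. We also need the following two results.

\begin{theorem}[Barvinok \cite{Bar}]\label{thm:barvinok}
In fixed dimension, the number of integer points of a polytope given by rational linear inequalities can be computed deterministically, in time polynomial in the length of the input.
\end{theorem}

\begin{lemma}[see \cite{BNS}]\label{lem:box}
Let $u,g_1,\dots,g_n$ be real functions on $\{1,\dots,m\}^n$. Suppose that $|g_i|\le1$ and that $g_i$ does not depend on the $i$-th coordinate. Then
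\[
\Bigl|\E_s\, u(s)\prod_{i=1}^n g_i(s)\Bigr|^{2^n}\le \E_{s^0,s^1}\prod_{\omega\in\{0,1\}^n}u(s^{\omega}),
\]
where $\E$ denotes the average and $s^\omega=(s_1^{\omega_1},\dots,s_n^{\omega_n})$. In particular the right-hand side is non-negative.
\end{lemma}

The lemma follows from $n$ applications of the Cauchy--Schwarz inequality, the $i$-th of which doubles the $i$-th variable and removes $g_i$. Our last tool is a standard form of the Chebotarev density theorem.

\begin{lemma}\label{lem:cheb}
Let $\lambda\colon X\to B$ be a finite separable morphism of degree $r$ between smooth projective geometrically irreducible varieties of dimension $d$ over $\F_q$. Let $G\le S_r$ be its geometric monodromy group.
\begin{enumerate}
\item If some geometric fibre has exactly $r-1$ points, then $G$ contains a transposition.
\item If $G=S_r$, the number of $b\in B(\F_q)$ whose fibre consists of $r$ distinct rational points is $q^d/r!+O(q^{d-1/2})$. The implied constant is uniform as $\lambda$ varies in a family of finite type over $\Z$.
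\end{enumerate}
\end{lemma}

\begin{proof}
The points of a geometric fibre correspond to the orbits of a decomposition group. A subgroup of $S_r$ with $r-1$ orbits is generated by a transposition, which proves (1). For (2), consider the variety of $r$-tuples of distinct points of $X$ with the same image. It is an $S_r$-torsor over the open subset of $B$ above which $\lambda$ is \'etale, and it is geometrically irreducible because $G=S_r$. By the Lang--Weil estimate \cite{LW} it has $q^d+O(q^{d-1/2})$ rational points. Each $b$ as in the statement accounts for exactly $r!$ of them.
\end{proof}

\section{Tilings and lattice points: a toolkit for constructing encodings}\label{sec:toolkit}

This section contains the criterion on which all our encodings rest. An \emph{affine map} is a permutation of $\F_q$ of the form $t\mapsto at+b$. For a set $F$ of affine maps we write $Fx=\{g(x):g\in F\}$.

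\begin{definition}
Let $S\subseteq\F_q$. A family $\varphi_1,\dots,\varphi_M$ of affine maps is \emph{$\alpha$-balanced} for $S$ if, for every $t\in\F_q$, at least $\alpha M$ of the indices $s$ satisfy $\varphi_s(t)\in S$.
\end{definition}

\begin{theorem}\label{thm:toolkit}
Fix an integer $M\geq 1$, a rational number $\alpha\in(0,1]$ and $\eps\in(0,1)$, and let $q$ be large enough. Let $S\subseteq\F_q$ be a set whose membership can be tested in deterministic polynomial time, and suppose that an $\alpha$-balanced family of $M$ affine maps for $S$ is given. Then there is an encoding into $S$ of size at least $(\alpha-\eps)q$.
\end{theorem}

We first need almost invariant sets whose size does not depend on $q$. The level set argument below is due to Namioka \cite{Nam}.

\begin{lemma}\label{lem:folner}
Fix $M$ and $\delta>0$. Given affine maps $\varphi_1,\dots,\varphi_M$, one can compute in polynomial time a non-empty set $F$ of affine maps, of bounded size, such that $|F\varphi_s\mathbin\triangle F|\le\delta^2|F|$ for all $s$.
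\end{lemma}

\begin{proof}
The free metabelian group on generators $\gamma_1,\dots,\gamma_M$ is solvable, hence amenable. So it has a non-empty finite subset $F_0$, depending only on $M$ and $\delta$, with $\sum_s|F_0\gamma_s\mathbin\triangle F_0|\le\delta^2|F_0|$. The affine group is metabelian, so $\gamma_s\mapsto\varphi_s$ defines a homomorphism. Let $\mu(g)$ be the number of elements of $F_0$ mapping to $g$, and put $F_j=\{g:\mu(g)\ge j\}$ for $j\ge1$. Then
\[
\sum_{j\ge1}\sum_s|F_j\varphi_s\mathbin\triangle F_j|=\sum_s\sum_g|\mu(g\varphi_s^{-1})-\mu(g)|\le\delta^2|F_0|=\delta^2\sum_{j\ge1}|F_j|.
\]
Hence one of the non-empty sets $F_j$ has the required property, and we can test them all.
\end{proof}

The proof of the theorem cuts $\F_q$ into almost invariant tiles, in the spirit of Ornstein and Weiss \cite{OW}. The tiles are defined by minimizing a hash function, as in \cite{BCFM,CKR}. We take this function to be linear, which is what makes the tiles countable in polynomial time.

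\begin{proof}[Proof of Theorem \ref{thm:toolkit}]
For $Y\subseteq\F_q$ put $\partial Y=\frac1M\sum_s|\varphi_s(Y)\setminus Y|$. Since the family is balanced,
\[
\alpha M|Y|\le\sum_s|\varphi_s(Y)\cap S|\le M|Y\cap S|+M\,\partial Y,
\]
and therefore
\begin{equation}\label{eq:tile}
|Y\cap S|\ge\alpha|Y|-\partial Y.
\end{equation}

\emph{Step 1: the tiles.} We may assume that $\eps$ is rational. Put $\delta=\eps/6$, take $F$ from Lemma \ref{lem:folner}, and let
\[
W=F^{-1}\cup FF^{-1}\cup\bigcup_s F\varphi_sF^{-1}.
\]
This set has bounded size and contains the identity. Let $K_0$ be a large constant, to be chosen in Step 2, and assume $q\ge K_0$. Let $K=p^\ell$ be the least power of $p$ with $K\ge K_0$. Then $\ell$ is bounded and $\ell\le k$. For $c,d\in\F_q$, let $h(y)\in\{0,\dots,K-1\}$ be the integer whose digits in base $p$ are the first $\ell$ digits of $cy+d$.

If the minimum of $h$ on $Fx$ is attained at a single element $z$, we call $z$ the \emph{centre} of $x$. Let $Y_z$ be the set of elements with centre $z$. The sets $Y_z\subseteq F^{-1}z$ are pairwise disjoint. Call $z$ \emph{regular} if the numbers $h(w(z))$, for $w\in W$, are pairwise distinct. In that case the \emph{pattern} of $z$ is the total order that these numbers induce on $W$. Define
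\[
\kappa(z)=\begin{cases}\max\{0,\lceil\alpha|Y_z|-\partial Y_z\rceil\}&\text{if $z$ is regular,}\\0&\text{otherwise,}\end{cases}
\qquad N=\sum_{z\in\F_q}\kappa(z).
\]
By \eqref{eq:tile} we have $\kappa(z)\le|Y_z\cap S|$ for every $z$, whatever the choice of $c$ and $d$.

For regular $z$, the number $\kappa(z)$ depends only on the pattern. Indeed, the elements $g^{-1}(z)$ with $g\in F$ are distinct. The element $g^{-1}(z)$ lies in $Y_z$ exactly when the identity is the least element of $Fg^{-1}$ in the pattern. Likewise $\varphi_sg^{-1}(z)$ lies in $Y_z$ exactly when the identity is the least element of $F\varphi_sg^{-1}$.

\emph{Step 2: $N$ is large for at least half of the pairs $(c,d)$.} Choose $(c,d)$ uniformly at random. The values of $h$ at distinct points are then uniform and pairwise independent. Let $b$ be the number of $x$ such that $Fx$ contains an element that is not regular. Every other $x$ has a regular centre, since $FF^{-1}\subseteq W$. Thus
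\[
N\ge\alpha q-D,\qquad\text{where } D=b+\sum_z\partial Y_z\ge 0.
\]
Two distinct affine maps agree in at most one point, so $\E\, b\le|F|\,|W|^2(1+q/K)$.

The sum $\sum_z\partial Y_z$ is the average over $s$ of the number of $x$ that have a centre which is not the centre of $\varphi_s(x)$. Fix $s$, and fix $x$ with $|Fx|=|F|$; this excludes at most $|F|^2$ values of $x$. Put
\[
U=Fx\cup F\varphi_s(x),\qquad U_0=Fx\mathbin\triangle F\varphi_s(x),
\]
so that $|U_0|\le\delta^2|U|$. If $U_0$ is empty, then $x$ does not contribute. Otherwise $|U|\ge\delta^{-2}$, and $L=\lceil K/(\delta|U|)\rceil$ is at most $K$. The number of $y\in U$ with $h(y)<L$ has mean at least $1/\delta$ and variance at most its mean. By Chebyshev's inequality it vanishes with probability at most $\delta$. The probability that $h(y)<L$ for some $y\in U_0$ is at most $|U_0|L/K\le\delta+2|F|/K$. Outside these two events, $h$ has the same minimizers on $Fx$ and on $F\varphi_s(x)$, so $x$ does not contribute. Altogether
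\[
\E D\le|F|\,|W|^2(1+q/K)+|F|^2+(2\delta+2|F|/K)q\le3\delta q
\]
once $K_0$ is large enough. By Markov's inequality, $N\ge(\alpha-\eps)q$ with probability at least $1/2$.

\emph{Step 3: the partial sums $\Sigma(Z)=\sum_{z<Z}\kappa(z)$ are computable in polynomial time.} The number of patterns is bounded, so it suffices to count the $z<Z$ with a given pattern. The set $\{z<Z\}$ is a disjoint union of at most $k$ sets of the following kind: the first $i-1$ digits are prescribed, the $i$-th lies in an interval, and the others are free.

Consider the affine $\F_p$-subspace on which the first $i-1$ digits have the prescribed values. Map each of its elements $z$ to the vector formed by the $i$-th digit of $z$ and all the digits of the numbers $h(w(z))$. This is an $\F_p$-affine map to $\F_p^{e}$, where $e=\ell|W|+1$ is bounded. Linear algebra gives the common size of its non-empty fibres, and at most $e$ linear congruences defining its image. The pattern and the interval condition are linear inequalities in the $e$ digits, viewed as integers. After introducing one integer variable for each congruence, we are left with counting the integer points of a polytope in dimension at most $2e$. Theorem \ref{thm:barvinok} does this in polynomial time.

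\emph{Step 4: the encoding.} By Step 3 we can compute $N$ exactly. The set-up draws pairs $(c,d)$ until $N\ge(\alpha-\eps)q$, which by Step 2 takes at most two attempts on average. Given $0\le j<N$, find by binary search the element $z$ with $\Sigma(z)\le j<\Sigma(z)+\kappa(z)$. List the bounded set $Y_z\cap S$ in increasing order, starting from position $0$, and let $\iota(j)$ be the element in position $j-\Sigma(z)$. It exists because $\kappa(z)\le|Y_z\cap S|$, and $\iota$ is injective because the tiles are disjoint.

Conversely, an element $x\in S$ is in the image if and only if it has a centre $z$ and its position $i$ in $Y_z\cap S$ is less than $\kappa(z)$. In that case $\iota^{-1}(x)=\Sigma(z)+i$.
\end{proof}

\section{Square values of split polynomials}\label{sec:split}

In this section $n\ge3$ is a fixed odd integer and
\[
f(x)=c\prod_{i=1}^n(x-a_i),\qquad S_f=\{x\in\F_q:\chi(f(x))=1\},
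\]
where $c\in\F_q^*$ and the $a_i\in\F_q$ are distinct. The roots $a_i$ can be found during the set-up, so we regard them as known.

\begin{lemma}\label{lem:balanced}
Fix a rational number $\eta\in(0,1/2)$ and let $q$ be large enough. A $(1/2-\eta)$-balanced family for $S_f$, of size depending only on $n$ and $\eta$, can be found in expected polynomial time and without error.
\end{lemma}

\begin{proof}
Let $m=\lceil 8n\eta^{-2^n}\rceil$. Choose $v_{i,j}\in\F_q$, for $1\le i\le n$ and $1\le j\le m$, independently and uniformly at random. For $s\in\{1,\dots,m\}^n$ put
\[
v(s)=\sum_{i=1}^n v_{i,s_i},\qquad\text{and let}\qquad\beta=\E_{s^0,s^1}\prod_{\omega\in\{0,1\}^n}\chi(v(s^\omega)).
\]
Accept the choice if the following three conditions hold:
\begin{enumerate}
\item $v(s)\ne0$ for all $s$;
\item for each $i$, the elements $v_{i,1},\dots,v_{i,m}$ are distinct;
\item $\beta\le\eta^{2^n}$.
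\end{enumerate}
They can be checked with a bounded number of field operations and evaluations of $\chi$.

We first show that the probability of acceptance is at least $1/2$. For all but a proportion $n/m$ of the pairs $(s^0,s^1)$ we have $s_i^0\ne s_i^1$ for every $i$. For such a pair, $v(s^\omega)=w+\sum_i\omega_ih_i$ with $(w,h_1,\dots,h_n)$ uniform in $\F_q^{n+1}$. Except with probability at most $3^n/q$, the $2^n$ sums $\sum_i\omega_ih_i$ are distinct, and then Weil's bound applies to the average over $w$. So the expected value of $\beta$ is at most
\[
\frac nm+\frac{3^n}q+\frac{2^n}{\sqrt q}\le\frac{\eta^{2^n}}4
\]
for large $q$. As $\beta\ge0$, condition (3) fails with probability at most $1/4$. Conditions (1) and (2) fail with probability $O(1/q)$.

For an accepted choice, define
\[
\varphi_s(t)=\frac{t+\sum_{j}a_jv_{j,s_j}}{v(s)}.
\]
Fix any $t\in\F_q$. Then
\[
\varphi_s(t)-a_i=\frac{L_i(s)}{v(s)},\qquad\text{where } L_i(s)=t+\sum_{j\ne i}(a_j-a_i)v_{j,s_j}
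\]
does not depend on $s_i$. Since $n$ is odd,
\[
\chi(f(\varphi_s(t)))=\chi(c)\,\chi(v(s))\prod_{i=1}^n\chi(L_i(s)).
\]
Lemma \ref{lem:box} and (3) now give $|\E_s\,\chi(f(\varphi_s(t)))|\le\eta$. By (2), $L_i(s)$ is an injective function of $s_j$ for each $j\ne i$, so it vanishes for a proportion at most $1/m$ of the indices $s$. Hence the proportion of $s$ with $\varphi_s(t)\in S_f$ is at least $(1-\eta-n/m)/2\ge1/2-\eta$.
\end{proof}

\begin{theorem}\label{thm:squares}
Fix $n$ and $\eps>0$. If $q$ is large enough, then for every $f$ as above there is an encoding into $S_f$ of size at least $(1/2-\eps)q$.
\end{theorem}

\begin{proof}
We may assume that $\eps$ is rational and less than $1/2$. Apply Lemma \ref{lem:balanced} with $\eta=\eps/2$, and then Theorem \ref{thm:toolkit} with $\alpha=1/2-\eta$ and with $\eps/2$ in place of $\eps$.
\end{proof}

\section{The hyperelliptic case}\label{sec:hyp}

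We call a curve of genus $g\ge1$ \emph{split hyperelliptic} if it is a double cover of $\PP^1$ whose $2g+2$ branch points are rational. Moving one branch point to infinity, we obtain a model $y^2=f(x)$ with $f$ as in Section \ref{sec:split} and $n=2g+1$.

\begin{theorem}\label{thm:hyp}
Fix $g\ge1$ and $\eps>0$, and let $q$ be odd and large enough. For every split hyperelliptic curve $C$ of genus $g$ over $\F_q$ there is an encoding into $C(\F_q)$ of size at least $(1-\eps)q$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:squares} gives an encoding $\iota$ into $S_f$ of size at least $(1-\eps)q/2$. Send $2j$ and $2j+1$ to the two points with $x$-coordinate $\iota(j)$, in increasing order of their $y$-coordinates.
\end{proof}

\begin{corollary}\label{cor:four}
Fix $\eps>0$ and let $q$ be odd and large enough. If $E$ is an elliptic curve over $\F_q$ with $4\mid\#E(\F_q)$, there is an encoding into $E(\F_q)$ of size at least $(1-\eps)q$.
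\end{corollary}

\begin{proof}
If $E[2]$ is rational, this is Theorem \ref{thm:hyp}. Otherwise $E$ has a rational point $P$ of order $4$. The images of $P$ and of $E[2]$ in $E'=E/\langle2P\rangle$ give two distinct rational points of order $2$, so Theorem \ref{thm:hyp} applies to $E'$.

Let $\psi\colon E'\to E$ be the dual isogeny, with kernel $\{O,T\}$. Isogenous curves have the same number of points, so $\psi(E'(\F_q))$ has index $2$ in $E(\F_q)$. During the set-up, choose $R\in E(\F_q)$ outside this subgroup. Order $E'(\F_q)$ by coordinates, and send $Q$ to $\psi(Q)$ if $Q$ precedes $Q+T$, and to $\psi(Q)+R$ otherwise. This is a bijection $E'(\F_q)\to E(\F_q)$. It can be inverted in polynomial time, since preimages under $\psi$ are computed by extracting square roots.
\end{proof}

If injectivity is not required, no randomness is needed at all. The reason is the following analogue, in every genus, of the identities of \cite{Ska,SW}.

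\begin{proposition}\label{prop:identity}
Fix $g\geq 1$, and let $C\colon y^2=f(x)$ be as above, with the roots of $f$ given. There is a deterministic polynomial time algorithm, using no auxiliary data, which maps all but a bounded number of $t\in\F_q$ to $C(\F_q)$ and has fibres of bounded size.
\end{proposition}

\begin{proof}
Let $r$ be the least power of $2$ with $r\ge n$, and put $a_j=0$ for $n<j\le r$. For $I\subseteq\{1,\dots,r\}$ define
\[
w=\frac r{f(t)-1},\qquad x_I=\frac{t+\sum_{j\in I}a_j}{w+|I|}.
\]
Each $x_I$ is a rational function of $t$ of bounded degree, and it is non-constant because it has a pole at infinity. We have
\[
(w+|I|)(x_I-a_i)=t-a_iw+\sum_{j\in I}(a_j-a_i).
\]
The right-hand side does not change when $i$ is added to or removed from $I$, so its product over all $I$ is a square. Since $\binom rj$ is even for $0<j<r$, the product $\prod_I(w+|I|)$ is a square times $w(w+r)=w^2f(t)$. As $n$ is odd, it follows that
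\[
f(t)\prod_If(x_I(t))
\]
is the square of an explicit rational function.

For all but a bounded number of $t$, we thus have an odd number of non-zero values $b_i$ of $f$, together with a square root of their product. We finish by the method of \cite{SW}. Write $b_i=b_i'b_i''$, where $b_i'$ has order a power of $2$ and $b_i''$ has odd order. A square root of $b_i''$ is found by exponentiation. Choose $j$ such that $b_j'$ has maximal order, and compute integers $e_i$ with $b_i'=(b_j')^{e_i}$, one binary digit at a time. If some $e_i$ is even, we get a square root of $b_i$. Otherwise each $b_i$ is $b_j$ times a known square, and the square root of the product gives a square root of $b_j$. In both cases we have a point whose $x$-coordinate is $t$ or one of the $x_I(t)$, which also bounds the fibres.
\end{proof}

\section{The trigonal case}\label{sec:trig}

From now on $\gcd(q,6)=1$. Let $C$ have genus $g$. We call a morphism $\pi\colon C\to\PP^1$ of degree $3$ a \emph{split triple cover} if it has $2g+4$ distinct branch points, all of them rational. By the Riemann--Hurwitz formula, each branch point then has ramification type $(2,1)$.

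The next proof uses the fact that every element of $S_3\setminus A_3$ has exactly one fixed point. This is also the basis of the discriminant criterion for permutation rational functions of degree three in \cite[Section 4]{FM}.

\begin{theorem}\label{thm:trig}
Fix $g$ and $\eps>0$, and let $q$ be large enough. Given a split triple cover $\pi\colon C\to\PP^1$ with $C$ of genus $g$, there is an encoding into $C(\F_q)$ of size at least $(1/2-\eps)q$.
\end{theorem}

\begin{proof}
Move one branch point to infinity. Write $\F_q(C)=\F_q(x)[y]/(H)$, where $H\in\F_q[x][y]$ is a monic cubic with coefficients of bounded degree. Its discriminant is $f(x)u(x)^2$ with $f$ squarefree. The Galois group of $H$ is $S_3$, and $\F_q(x,\sqrt f)$ is the fixed field of $A_3$. This field is ramified exactly at the branch points of $\pi$, because the inertia groups there are generated by transpositions. Hence $f$ has degree $2g+3$ and splits over $\F_q$.

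Let $\nu$ be a non-square and let $x_0\in S_{\nu f}$. Then $\pi$ is unramified above $x_0$, and the Frobenius at $x_0$ lies outside $A_3$. So exactly one rational point of $C$ lies above $x_0$. If $u(x_0)\ne0$, its $y$-coordinate is the root of the linear polynomial $\gcd(H(x_0,y),y^q-y)$, which is computed in deterministic polynomial time. The remaining values of $x_0$ are bounded in number, and we tabulate them during the set-up. We obtain an injection $S_{\nu f}\to C(\F_q)$ with image $\pi^{-1}(S_{\nu f})\cap C(\F_q)$ and inverse $\pi$. It remains to apply Theorem \ref{thm:squares} to $\nu f$.
\end{proof}

\section{Curves of genus at most three}\label{sec:small}

A curve of small genus has a whole family of triple covers, and we now show that some of them are split. Call a smooth plane quartic $C$ \emph{general} if, over $\overline{\F}_q$,
\begin{enumerate}
\item no line cuts out on $C$ a divisor of the form $4R$;
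\item for each $P\in C$, at most one line cuts out a divisor of the form $3R+P$.
\end{enumerate}

\begin{remark}
A proportion $1-O(1/q)$ of the plane quartics over $\F_q$ is general. Indeed, the pairs formed by a line and a point $R$ on it depend on $3$ parameters, while cutting out $4R$ imposes $4$ independent linear conditions on the quartic. Two lines through a point $P$, each with a marked point $R_i\ne P$, depend on $6$ parameters, while cutting out $3R_1+P$ and $3R_2+P$ imposes $7$ independent conditions. So the quartics that are singular or not general lie in a proper closed subset of bounded degree.
\end{remark}

\begin{theorem}\label{thm:small}
Fix $\eps>0$, and let $q$ be prime to $6$ and large enough. Let $C$ be an elliptic curve, a curve of genus two or a general plane quartic over $\F_q$. Then there is an encoding into $C(\F_q)$ of size at least $(1/2-\eps)q$.
\end{theorem}

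\begin{proof}
In each genus we construct a morphism $\lambda\colon X\to B$ as in Lemma \ref{lem:cheb}, of degree $r=2g+4$ and with geometric monodromy group $G=S_r$. A point of $B$ whose fibre has $r$ points will define a triple cover $C\to\PP^1$, and the fibre will be its set of ramification points. While computing $G$ we work over $\overline{\F}_q$. Recall that a doubly transitive subgroup of $S_r$ containing a transposition is $S_r$.

\emph{Genus one.} View $C$ as a plane cubic. Let $B=\PP^2$, and let $X$ be the set of pairs $(P,R)\in\PP^2\times C$ such that $P$ lies on the tangent at $R$. This is a $\PP^1$-bundle over $C$. The fibre of $\lambda\colon(P,R)\mapsto P$ is the intersection of $C$ with the polar conic of $P$, so $\lambda$ is finite of degree $6$. For $P\notin C$, the fibre is the ramification locus of the projection from $P$.

For $P\in C$, the fibre consists of $R=P$ and the four solutions of $2R=-P$. It has at most five points, and exactly five if $P$ is not a flex. Hence $\lambda$ is separable and $G$ contains a transposition. The tangents at two distinct points of $C$ meet in exactly one point, so the complement of the diagonal in $X\times_BX$ is isomorphic to the complement of the diagonal in $C\times C$. It is therefore irreducible, which means that $G$ is doubly transitive. Thus $G=S_6$.

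\emph{Genus two.} Let $\sigma$ be the hyperelliptic involution and $K_C$ the canonical class. Take
\[
X=C\times C,\qquad B=\Pic^3(C),\qquad\lambda(R,Q)=[2R+Q].
\]
Each class of degree $3$ defines a pencil. If the pencil has no base point, it gives a separable triple cover, whose ramification points form the fibre of $\lambda$. Otherwise the class is $K_C+P$, and the members of the pencil are the divisors $P+A+\sigma A$. The fibre then consists of $(P,\sigma P)$ and the six pairs $(R,P)$ with $R$ a Weierstrass point. It has at most seven points, and exactly seven if $P\ne\sigma P$. So $\lambda$ is finite. It is \'etale at $(R,Q)$ when $Q\notin\{R,\sigma R\}$, since no non-zero regular differential vanishes at both points. A general class is neither of the form $K_C+P$ nor of the form $3R$, so its fibre has eight points. Hence $\lambda$ is separable of degree $8$, and $G$ contains a transposition.

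Let $J$ be the Jacobian and let $\rho\colon C\times C\to J$ be the map $(A,A')\mapsto[A-A']$. Over $J\setminus\{0\}$ it is a double cover, with involution $(A,A')\mapsto(\sigma A',\sigma A)$, branched along the irreducible curve $\Gamma=\{[A-\sigma A]\}$. The complement of the diagonal in $X\times_BX$ is described by
\[
\rho(Q_2,Q_1)=2\rho(R_1,R_2),\qquad R_1\ne R_2.
\]
The locus where both sides vanish has dimension at most one. To prove that $G$ is doubly transitive, it thus suffices to show that the double cover $\rho$ remains irreducible after pull-back by $[2]\circ\rho$.

Let $\Theta=\{[A-A_0]:A\in C\}$, where $A_0$ is a Weierstrass point. The \'etale map $[2]$ sends each of the sixteen distinct curves $\Theta+\tau$, $\tau\in J[2]$, onto $\Gamma$. Choose one of them that differs from $\Gamma$; then $\rho$ is \'etale over its generic point. We get a curve in $C\times C$ that maps onto $\Gamma$ under $[2]\circ\rho$, and at whose generic point this map is \'etale. The pulled-back double cover is ramified along that curve, so it is irreducible. Thus $G=S_8$.

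\emph{Genus three.} Let $\Phi$ be the equation of $C$, and let $\Delta\subseteq C\times C$ be the diagonal. The form $\sum_iP_i\,\partial_i\Phi(R)$ vanishes at $(P,R)$ when $P$ lies on the tangent at $R$. Write its divisor on $C\times C$ as $2\Delta+X$. Put $B=C$ and $\lambda(P,R)=P$. The fibre of $X$ over $R$ is the divisor cut out by the tangent at $R$, minus $2R$, and has degree $2$. The fibre over $P$ is the ramification divisor of the projection from $P$, and has degree $10$. The form is a section of a line bundle of bidegree $(4,12)$, and $\Delta^2=-4$, so
\[
X^2=2\cdot4\cdot12-4(4+12)+4(-4)=16.
\]

If the projection from $P$ has ramification index $2$ at $R$, then $\lambda$ is \'etale at $(P,R)$. If the index is $3$, the tangent at $R$ cuts out $3R+P$, and $P\ne R$ by condition (1). The fibre over $R$ is then reduced, so $X$ is smooth at $(P,R)$, and $\lambda$ has ramification index $2$ there. By condition (2), each fibre of $\lambda$ contains at most one such point. Thus $X$ is smooth, $\lambda$ is separable, and its non-trivial inertia groups are generated by transpositions. Moreover $X$ is irreducible. Otherwise it would be the union of the graphs of two separable morphisms $C\to C$ with degrees adding up to $10$, whereas such morphisms have degree $1$.

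The inertia groups generate a normal subgroup of $G$. If it has $e$ orbits, then $\lambda$ factors through a connected \'etale cover $C'\to C$ of degree $e$. The preimage of $X$ in $C'\times C$ is smooth, and one of its components maps isomorphically to $X$. This component has self-intersection $16$. It is disjoint from the union of the others, which has self-intersection $16(e-1)$. The Hodge index theorem forces $e=1$. So $G$ has a transitive subgroup generated by transpositions, and $G=S_{10}$.

\emph{Conclusion.} In each genus the construction takes place in a family of finite type over $\Z[1/6]$. By Lemma \ref{lem:cheb}, a proportion $1/r!+O(q^{-1/2})$ of the points of $B(\F_q)$ have a fibre made of $r$ distinct rational points. Such a point gives a split triple cover, since a fibre of a triple cover contains at most one ramification point. The set-up draws a random point of $\PP^2(\F_q)$ in genus one, of $X(\F_q)$ in genus two, and of $C(\F_q)$ in genus three. It computes the corresponding cover and tests whether it is split. The probability of success is bounded below by an absolute constant, and Theorem \ref{thm:trig} completes the proof.
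\end{proof}

\section{Final remarks and further research}

The large constants in our algorithms come from the size of the balanced family in Lemma \ref{lem:balanced}, from the set $F$ of Lemma \ref{lem:folner}, and from the dimension in which Theorem \ref{thm:barvinok} is applied. In particular the exponent of $\log q$ depends on $\eps$ and on the genus. We have made no attempt to optimize it.

Two cases remain out of reach. Theorem \ref{thm:trig} only uses the fibres with exactly one rational point, and these contain about half of $C(\F_q)$.

\begin{problem}
Construct encodings of size $(1-\eps)q$ into elliptic curves whose order is not divisible by $4$.
\end{problem}

The maps of Lemma \ref{lem:balanced} are built from the roots of $f$, and a hyperelliptic curve of genus at least three has no triple cover to fall back on.

\begin{problem}
Construct encodings of size proportional to $q$ into every hyperelliptic curve of a given genus $g\ge3$, with no assumption on its Weierstrass points.
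\end{problem}

\end{document}
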